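\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\zb}{{\bar z}}
\newcommand{\Db}{{\bar D}}
\newcommand{\ps}{\psi^{\sigma}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\CC}{\mathcal C}
\newcommand{\CL}{\mathcal L}
\newcommand{\CU}{\mathcal U}
\newcommand{\CW}{\mathcal W}
\newcommand{\FM}{\mathfrak M}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Complex saddle points of sigma models]{Complex saddle points of the $\CP^{N-1}$ and $O(N)$ models on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
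\maketitle

We classify the complex critical points of the $\CP^{N-1}$ and $O(N)$ sigma models on a torus with a complex metric, for all $N$, all twists and all instanton charges. If the charge $Q$ is nonzero, every solution comes from a pair of independent holomorphic curves. Its action is $(2j+1)|Q|+2r$ with integers $j,r\geq0$. If $Q=0$, the Fermi-curve is algebraic and every solution is given by a residue formula in terms of a Baker-Akhiezer function. The Fermi-curve is allowed to be singular or reducible.

\section{Introduction}

A path integral over real fields is expected to split into integrals over Lefschetz thimbles \cite{Witten},
\begin{equation}
\int [D\Phi]\,e^{-S(\Phi)/\hbar}=\sum_{\bf a}n_{\bf a}\int_{\gamma_{\bf a}}[D\Phi]\,e^{-S(\Phi)/\hbar}.
\end{equation}
The sum runs over the critical points of $S$ on the complexified space of fields, so the first task is to list these points. Krichever and Nekrasov \cite{KN1} took up this problem for sigma models on a torus. They constructed solutions of the $O(N)$ model, and solutions of the $\CP^{N-1}$ model with zero instanton charge, from a Fermi-curve carrying a meromorphic function $E$. In \cite{KN2} they proved that the Fermi-curve of an $O(N)$ solution is algebraic, which makes their construction complete for smooth irreducible curves. They also obtained conformal maps to even dimensional spheres from certain reducible curves.

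Three questions remained: the $\CP^{N-1}$ model with nonzero charge, whose treatment was announced in \cite{KN1}; completeness for the $\CP^{N-1}$ model with zero charge; and completeness for singular or reducible Fermi-curves in either model. This paper answers all three.

\subsubsection{Real and complex solutions}

The real solutions are well understood. Harmonic tori of nonzero degree in $\CP^{N-1}$ are isotropic, and isotropic maps come from the osculating flag of a holomorphic curve \cite{DZ,EW}. The other harmonic tori are of finite type \cite{Burstall} and are described by spectral curves \cite{Hitchin,McIntosh}. These results use positivity of the energy and orthogonal projections, neither of which is available after complexification. There are also solutions with no real counterpart, for instance those with $T_{\zb\zb}=0$ and $T_{zz}\neq0$. Complex solutions of the first order instanton equations on a cylinder were found in \cite{BL}.

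\subsubsection{The classification}

We normalize the action so that an instanton has $S=Q$. The twists are arbitrary: they may have Jordan blocks and 't~Hooft flux. Every solution has a \emph{core}, a solution with $n\leq N$ components and the same action and charge. The remaining components obey a linear equation, whose solutions we also describe. The results are as follows.

\smallskip
(A) If $Q\neq0$, the core is built from the osculating flags of two independent curves $f(z)$ and $\tilde f(\zb)$. We determine exactly which pairs give smooth solutions (Theorems \ref{thm:flags}, \ref{thm:iso}).

(B) If $Q=0$, the Fermi-curve is algebraic, has at most two components and carries the function $E$ (Theorem \ref{thm:fermi}). The cores are exactly the solutions given by the residue formula \eqref{eq:sol} (Theorems \ref{thm:constr}, \ref{thm:compl}). The $O(N)$ model, for even and odd $N$, corresponds to curves with an involution (Theorem \ref{thm:on}).

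(C) The action is real and quantized, unless $Q=0$ and the Fermi-curve is irreducible. For $Q\neq0$ either $S=|Q|$ or $S\geq3|Q|$ (Theorems \ref{thm:values}, \ref{thm:action}).

\subsubsection{Organization of the paper}

Section \ref{sec:model} sets up the model and shows that the instanton density is an anomaly for the higher-spin currents. Section \ref{sec:nonzero} treats nonzero charge. Section \ref{sec:fermi} studies the Fermi-curve of a solution with zero charge. There $E$ appears as an eigenvalue of an operator on Bloch solutions, and this is what forces the curve to be algebraic. Section \ref{sec:selfc} reconstructs the solution from the curve. Section \ref{sec:conc} lists what remains open.

\section{Complexified sigma models}\label{sec:model}

\subsection{Fields, twists and equations of motion}

Let $\Sigma=\BR^2/\BZ^2$ and $\xi=(x,y)\in\BR^2$. As in \cite{KN1}, the metric is $dz\,d\zb$, where
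\begin{equation}
z=x+\tau y,\qquad \zb=x+\bar\tau y,\qquad {\rm Im}\,\tau>0>{\rm Im}\,\bar\tau ,
\end{equation}
and $\tau,\bar\tau$ need not be complex conjugate. The vector fields $\pa,\pb$ dual to $dz,d\zb$ are elliptic. We put $d\mu=\frac{\ii}{2\pi}dz\wedge d\zb=\frac{\tau-\bar\tau}{2\pi\ii}\,dx\wedge dy$ and $\langle u\rangle=\int_\Sigma u\,dx\,dy$.

A \emph{twist} is a homomorphism $\BZ^2\to PGL_N(\BC)$, $\gamma\mapsto[h_\gamma]$. A field is a smooth rank one projector $P(\xi)$ in $\BC^N$ with $P(\xi+\gamma)=h_\gamma P(\xi)h_\gamma^{-1}$. Write $P=\psi\ps$, with a column $\psi$ and a row $\ps$ such that $\ps\psi=1$. Let $A=-\ps\pa\psi$ and $\bar A=-\ps\pb\psi$. The covariant derivatives are $D=\pa+A$, $\Db=\pb+\bar A$ on fields charged like $\psi$, and $D=\pa-A$, $\Db=\pb-\bar A$ on fields charged like $\ps$. Set
\begin{equation}
\begin{gathered}
e_+=\Db\ps D\psi,\qquad e_-=D\ps\Db\psi,\qquad q=e_+-e_-,\\
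S=\int_\Sigma(e_++e_-)\,d\mu,\qquad Q=\int_\Sigma q\,d\mu .
\end{gathered}
\end{equation}
Then $[\Db,D]=-q$ on $\psi$ and $[\Db,D]=q$ on $\ps$. The equations of motion are
\begin{equation}\label{eq:eom}
\begin{aligned}
H\psi&=0, & H&=\Db D+e_+=D\Db+e_-,\\
H^\dagger\ps&=0, & H^\dagger&=\Db D+e_-=D\Db+e_+ .
\end{aligned}
\end{equation}
They hold as soon as $\Db D\psi$ is proportional to $\psi$ and $\Db D\ps$ to $\ps$. In terms of $P$ they give the elliptic system $\pa\pb P=(1-2P)(\pa P\pb P+\pb P\pa P)$. Smooth solutions of analytic elliptic systems are real-analytic \cite{Morrey}. So $P$ is real-analytic, and we choose $\psi,\ps$ real-analytic too.

We shall use two symmetries. The \emph{mirror} exchanges $z\leftrightarrow\zb$ and $e_+\leftrightarrow e_-$. \emph{Duality} exchanges $\psi$ with the transpose of $\ps$, and $H$ with its formal adjoint $H^\dagger$.

The $O(N)$ model is the special case $\ps=\psi^t$, $\psi(\xi+\gamma)=h_\gamma\psi(\xi)$ with $h_\gamma\in O(N,\BC)$. Here $A=\bar A=0$ and $Q=0$.

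\subsection{The core}

Let $U\subset\BC^N$ be the span of the values of $\psi$, and $U_0$ the common kernel of the values of $\ps$. Both are preserved by the twist. The solution is \emph{full} if $U=\BC^N$ and $U_0=0$. In general $(\psi,\ps)$ induces a full solution $(\psi_0,\ps_0)$ on $U/(U\cap U_0)\approx\BC^n$, which we call the \emph{core}. In a suitable basis
\begin{equation}\label{eq:core}
\psi=(\psi_0,u,0)^t,\qquad \ps=(\ps_0,0,v).
\end{equation}
The core has the same kernel
\begin{equation}
K(\xi',\xi)=\ps(\xi')\psi(\xi),
\end{equation}
hence the same $A,\bar A,e_\pm,S,Q$. The equations for the other components are linear: $Hu=0$, $H^\dagger v=0$. A full solution is a factorization of $K$ of minimal rank, so $K$ determines it up to a linear isomorphism.

\subsection{Currents and their anomaly}

For a scalar solution of $Hu=0$ consider the row-valued one-form
\begin{equation}
J(u)=\ps Du\,dz+(\Db\ps)u\,d\zb .
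\end{equation}

\begin{lm}\label{lm:current}
The form $J(u)$ is closed. If $d\chi=J(u)$, then $H(\chi\psi)=0$, and $\tilde\chi=\ps u-\chi$ is a primitive of the mirror of $J(u)$.
\end{lm}
\noindent{\it Proof.} Both $\pb(\ps Du)$ and $\pa\big((\Db\ps)u\big)$ equal $\Db\ps Du-e_+\ps u$. Next, $D(\chi\psi)=Du+\chi D\psi$, so $\Db D(\chi\psi)=-e_+u+e_+u-e_+\chi\psi$. The last claim is the Leibniz rule. $\square$

\medskip
By induction on $j\geq1$, any solution of $Hu=0$ satisfies
\begin{equation}\label{eq:lower}
\Db D^ju=-\big(e_++(j-1)q\big)D^{j-1}u\quad\bmod\ u,Du,\dots,D^{j-2}u .
\end{equation}
By this formula and its mirror, all derivatives of $u$ are combinations of the $D^ju$ and $\Db^ju$.

\begin{lm}\label{lm:anom}
Let $Hu=0$, $H^\dagger v=0$, and let $(\cdot,\cdot)$ be a pairing between the derivatives of $v$ and of $u$ which is bilinear over functions and obeys the Leibniz rule. Suppose that the functions $t_j=(v,D^ju)$ are periodic, $t_0=1$, and $t_1=\dots=t_{m-1}=0$ for some $m\geq2$. Then $t_m$ is constant and
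\begin{equation}\label{eq:anom}
\pb\,t_{m+1}=-m\,t_m\,q .
\end{equation}
\end{lm}
\noindent{\it Proof.} The Leibniz rule gives $(D^iv,D^ju)=(-1)^it_{i+j}$ for $i+j\leq m$. Thus $t_m=-(Dv,D^{m-1}u)$, and
\[
\pb t_m=e_-t_{m-1}-(Dv,\Db D^{m-1}u)=0
\]
by \eqref{eq:lower}. Being periodic, $t_m$ is constant. Therefore $t_{m+1}=-(Dv,D^mu)$, and \eqref{eq:lower} gives $\pb t_{m+1}=e_-t_m-\big(e_++(m-1)q\big)t_m$. $\square$

\medskip
A solution is \emph{isotropic} if
\begin{equation}\label{eq:iso}
D^i\ps D^j\psi=0,\qquad \Db^i\ps\Db^j\psi=0\qquad\text{for } i+j>0 .
\end{equation}

\begin{thm}\label{thm:anom}
Every solution with $Q\neq0$ is isotropic.
\end{thm}
\noindent{\it Proof.} The currents $t_j=\ps D^j\psi$ are periodic, with $t_0=1$ and $t_1=0$. Integrating \eqref{eq:anom} over $\Sigma$ gives $t_mQ=0$. By induction all $t_j$ with $j>0$ vanish. This is the first half of \eqref{eq:iso}, and the second half is its mirror. $\square$

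\section{Nonzero instanton charge}\label{sec:nonzero}

Osculating flags were introduced into this subject in \cite{DZ,EW}, and the determinants below are those of the general solution of the open Toda chain \cite{LS}. In the real case the second flag is the orthogonal complement of the first. Here it is independent, and transversality of the two flags has to be proved.

\subsection{Solutions from pairs of curves}

Let $f(z)$ and $\tilde f(\zb)$ be holomorphic maps to $\CP^{n-1}$, $n\geq2$, neither contained in a hyperplane, such that $f(\xi+\gamma)=h_\gamma f(\xi)$ and $\tilde f(\xi+\gamma)=h_\gamma\tilde f(\xi)$. We call $(f,\tilde f)$ a \emph{twisted pair}, and represent both maps by nowhere vanishing entire vectors. For a diagonal twist their components are theta functions.

The osculating spaces $V_j(z)={\rm span}(f,\dots,\pa^{j-1}f)$, $0\leq j\leq n$, extend holomorphically across the inflection points. Let $F_j(z)\in\wedge^j\BC^n$ be a nowhere vanishing entire Pl\"ucker vector of $V_j$. Define $\tilde V_j(\zb)$, $\tilde F_j(\zb)$ in the same way, and put
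\begin{equation}
\Delta_j(z,\zb)=F_j(z)\wedge\tilde F_{n-j}(\zb).
\end{equation}
The entire function $\Delta_j$ does not vanish identically on any line $z=z_0$ in $\BC^2$. Indeed, the image of $\tilde f$ in $\BC^n/V_j(z_0)$ has linearly independent components, so their Wronskian is nonzero. The same holds for the lines $\zb={\rm const}$. Let $\Pi_j$ be the projector onto $V_j$ along $\tilde V_{n-j}$, defined where $\Delta_j\neq0$.

\begin{thm}\label{thm:flags}
For $0\leq m\leq n-1$ the twisted field
\begin{equation}\label{eq:pm}
P=\Pi_{m+1}-\Pi_m
\end{equation}
solves \eqref{eq:eom} wherever it is defined, and
\begin{equation}\label{eq:dens}
e_+=\pa\pb\log\Delta_{m+1},\qquad e_-=\pa\pb\log\Delta_m .
\end{equation}
It is smooth on $\BR^2$ if and only if $\Delta_m\Delta_{m+1}$ has no zeros on $\BR^2$.
\end{thm}
\noindent{\it Proof.} Put $l=n-1-m$. Then $P$ projects onto the line $V_{m+1}\cap\tilde V_{l+1}$ along $V_m\oplus\tilde V_l$. The spaces $V_j$ are $\pb$-stable and the $\tilde V_j$ are $\pa$-stable. Since $D\psi$ and $\Db\psi$ lie in $\ker P$, we get $\Db\psi\in V_m$ and $D\psi\in\tilde V_l$. Hence $D\Db\psi\in V_{m+1}$ and $\Db D\psi\in\tilde V_{l+1}$. These two vectors differ by a multiple of $\psi$, so both are multiples of $\psi$. The same argument for the annihilators of the two flags gives the equation for $\ps$.

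Differentiating the determinant formed by a holomorphic basis of $V_j$ and an antiholomorphic basis of $\tilde V_{n-j}$, we find
\begin{equation}\label{eq:trace}
\pa\pb\log\Delta_j=-\tr_{V_j}\big(w\mapsto\Pi_j\pb(1-\Pi_j)\pa w\big)=\tr\big(\Pi_j\,\pb\Pi_j\,\pa\Pi_j\big).
\end{equation}
For $j=m+1$ the map in the middle kills $V_m$ and sends $\psi$ to $\Pi_{m+1}\Db D\psi=-e_+\psi$. This proves the first formula in \eqref{eq:dens}. The second is its mirror.

If the determinants have no real zeros, $P$ is smooth. Conversely, let $P$ be smooth. Then $e_\pm$ are holomorphic near $\BR^2\subset\BC^2$. Suppose that $\Delta_m$ or $\Delta_{m+1}$ vanishes to order $\nu>0$ on an irreducible branch $s=0$ through a real point. Along this branch \eqref{eq:dens} has the leading singularity $-\nu\,\pa s\,\pb s/s^2$. So $\pa s$ or $\pb s$ vanishes on the branch, which is therefore a line $\zb={\rm const}$ or $z={\rm const}$. This was excluded above. $\square$

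\subsection{Why there are no others}

\begin{thm}\label{thm:iso}
Every full isotropic solution in $\BC^n$, $n\geq2$, has the form \eqref{eq:pm} for a twisted pair. In particular, this holds for the core of every solution with $Q\neq0$.
\end{thm}
\noindent{\it Proof.} Let $\FM$ be the field of fractions of the complex-valued real-analytic functions on $\BR^2$. If a subspace of $\FM^n$ is $\pb$-stable, its reduced echelon basis is killed by $\pb$, and so is meromorphic in $z$. A subspace stable under both $\pa$ and $\pb$ is spanned by constant vectors. By fullness, such a subspace is all of $\FM^n$ if it contains $\psi$, and is zero if it is killed by $\ps$.

Let $V_m$ be the $\FM$-span of the $\Db^j\psi$, $j\geq1$, where $m$ denotes its dimension. By \eqref{eq:iso} it is killed by $\ps$. Put $V_{m+1}=V_m\oplus\FM\psi$. Both spaces are $\pb$-stable, and $\pa V_m\subset V_{m+1}$ by the mirror of \eqref{eq:lower}. For $j=m,\dots,1$ let $V_{j-1}$ be the kernel of the $\FM$-linear map
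\[
\pa:V_j\to V_{j+1}/V_j .
\]
This map is nonzero, for otherwise $V_j$ would be stable under $\pa,\pb$ and killed by $\ps$. Thus $V_{j-1}$ is $\pb$-stable of dimension $j-1$, $\pa V_{j-1}\subset V_j$, and $V_{j+1}=V_j+\pa V_j$. It follows that $V_1$ is a holomorphic curve $f(z)$ with osculating spaces $V_j$, $j\leq m+1$. The construction is canonical, so $f$ has the required twist. It lies in no hyperplane because $\psi\in V_{m+1}$.

The mirror construction gives $\tilde f(\zb)$, with $\tilde V_l$ spanned by the $D^j\psi$, $j\geq1$, and $\tilde V_{l+1}=\tilde V_l\oplus\FM\psi$. The sum $V_m+\tilde V_{l+1}$ is the span of all derivatives of $\psi$, so it equals $\FM^n$. By \eqref{eq:iso}, a vector in $V_m\cap\tilde V_{l+1}$ is killed by all $\Db^i\ps$, $i\geq0$, and all $D^i\ps$, $i\geq1$. By fullness these rows span the dual space, so the vector is zero. Hence $\FM^n=V_m\oplus\FM\psi\oplus\tilde V_l$ and $\ker P=V_m\oplus\tilde V_l$, which is \eqref{eq:pm}. The last assertion follows from Theorem \ref{thm:anom}. $\square$

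\medskip
The components outside the core are also explicit. For the solution \eqref{eq:pm} write $\psi=\sum_{j\leq m}c_j\pa^jf=\sum_{j\leq l}\tilde c_j\pb^j\tilde f$ with $c_j,\tilde c_j\in\FM$.

\begin{lm}
The smooth solutions of $Hu=0$ on $\BR^2$ are exactly the smooth functions of the form
\[
u=\sum_{j\leq m}c_j\,\pa^js(z)+\sum_{j\leq l}\tilde c_j\,\pb^j\tilde s(\zb)
\]
with entire $s,\tilde s$. The dual statement holds for $H^\dagger$.
\end{lm}
\noindent{\it Proof.} Given $u$, take $\chi,\tilde\chi$ from Lemma \ref{lm:current}, so that $u=\chi\psi+\tilde\chi\psi$. The row $\pb\chi$ kills $V_{m+1}$, and $\pa\chi$ kills $V_m$. So $s=\chi f$ is entire and $\pa^js=\chi\,\pa^jf$ for $j\leq m$. Thus $\chi\psi$ is the first sum, and likewise $\tilde\chi\psi$ is the second.

Conversely, $\Db c_m=0$ because $\Db\psi\in V_m$. So $H\sum c_j\pa^js=\sum_{j\leq m}c'_j\pa^js$, with $c_j'$ independent of $s$. Taking $s=f$ shows that all $c'_j$ vanish. The second sum is treated in the same way. $\square$

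\subsection{Critical values}

\begin{thm}\label{thm:values}
If $Q\neq0$, then
\begin{equation}\label{eq:values}
S=(2j+1)|Q|+2r
\end{equation}
with integers $0\leq j\leq N-2$ and $r\geq0$, where $r=0$ if $j=0$.
\end{thm}
\noindent{\it Proof.} Replace the solution by its core \eqref{eq:pm}. The matrices $h_{(1,0)}$ and $h_{(0,1)}$ commute up to an $n$-th root of unity. On an $n$-fold cover of $\Sigma$ the twist therefore defines a flat vector bundle, with holomorphic subbundles $V_i$. Put $d_i=-\frac1n\deg V_i$, so that $d_0=d_n=0$. Since $\Pi_i\pa\Pi_i=0$, the Chern-Weil formula $\deg V_i=\frac{\ii}{2\pi}\int\tr(\Pi_i\,d\Pi_i\wedge d\Pi_i)$ for $i=m,m+1$, together with \eqref{eq:dens} and \eqref{eq:trace}, gives
\[
S=d_{m+1}+d_m,\qquad Q=d_{m+1}-d_m .
\]
The nonzero holomorphic map $\pa:V_i/V_{i-1}\to V_{i+1}/V_i$ has some number $r_i\geq0$ of zeros on $\Sigma$. Comparing degrees, $2d_i-d_{i-1}-d_{i+1}=r_i$. Summing these relations from either end we obtain
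\[
d_m=mQ+\sum_{i=1}^m i\,r_i,\qquad d_{m+1}=-lQ+\sum_{i=1}^{l}i\,r_{n-i}.
\]
If $Q>0$, the first formula and $S=2d_m+Q$ give \eqref{eq:values} with $j=m$. Also $d_{m+1}>0$, so $m\leq n-2$. If $Q<0$, the second formula gives \eqref{eq:values} with $j=l\leq n-2$. $\square$

\subsubsection{An example}

For a generic diagonal twist no integer charge $Q\neq0$ is missing. Suppose that the character $\rho_\gamma=(h_\gamma)_{22}/(h_\gamma)_{11}$ is not of the form $e^{\kappa z(\gamma)}$ or $e^{\kappa\zb(\gamma)}$. By Riemann-Roch there are meromorphic functions $s(z)$, $\tilde s(\zb)$ with multipliers $\rho$, $\rho^{-1}$, whose only poles in a period cell are simple poles of residue $1$ at $Q$ given points. Take
\[
P=\frac{(1,s)^t\,(1,\epsilon\tilde s)}{1+\epsilon s\tilde s}.
\]
Since ${\rm Im}\,\tau>0>{\rm Im}\,\bar\tau$, the argument of $z\zb$ on $\BR^2\setminus0$ stays away from $\pi$. So does the argument of $s\tilde s$ near the poles, and elsewhere $s\tilde s$ is bounded. For small $\epsilon>0$ this is therefore a smooth solution with $S=Q$. Its mirror has charge $-Q$.

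\section{The Fermi-curve of a solution}\label{sec:fermi}

For a generic periodic operator the Fermi-curve looks like two planes joined by infinitely many handles \cite{K89}; see \cite{BPP} for the Dirac case. For the $O(N)$ model, finiteness of the genus was derived in \cite{KN2} from the Novikov-Veselov symmetries. We use instead the operator $u\mapsto\chi\psi$ of Lemma \ref{lm:current}, a two dimensional relative of the operator $\psi\,\pa^{-1}\ps$ of the constrained KP hierarchy \cite{KSS}. Its eigenvalue tends to $1$ on one plane and to $0$ on the other, and this keeps the planes apart.

\subsection{Bloch solutions and the operator $R$}

In this section $(\psi,\ps)$ is any solution with $Q=0$. Let $\log c$ be the periodic solution of $\pa\pb\log c=q$ with $c(0)=1$. We pass to the gauge
\begin{equation}
\bar A=0,\qquad A=-\pa\log c .
\end{equation}
Since the gauge field is now periodic, $\psi(\xi+\gamma)$ is a constant multiple of $h_\gamma\psi(\xi)$. After rescaling the $h_\gamma$ we have $\psi(\xi+\gamma)=h_\gamma\psi(\xi)$, and these matrices commute. The mirror now includes the gauge transformation by $c$.

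The \emph{Fermi-curve} $\CC\subset\BC^\times\times\BC^\times$ consists of the pairs $(a,b)$ for which $H\phi=0$ has a nonzero Bloch solution,
\[
\phi(\xi+\gamma)=\lambda_\gamma\phi(\xi),\qquad \lambda_{(1,0)}=a,\quad \lambda_{(0,1)}=b .
\]
Write $\phi=e^{kz+\ve\zb}\eta$ with periodic $\eta$, so that $a=e^{k+\ve}$ and $b=e^{\tau k+\bar\tau\ve}$. The pair $(k,\ve)$ is defined modulo a rank two lattice $\Lambda\subset\BC^2$, which projects isomorphically onto a lattice in each coordinate plane. The operators acting on $\eta$ form a holomorphic Fredholm family of index zero. So $\CC$ is locally the zero set of one holomorphic function.

Outside a compact set of $(a,b)$, the matrix $\lambda_\gamma h_\gamma^{-1}-1$ is invertible for one of the two generators $\gamma$. Then
\begin{equation}\label{eq:R}
\chi(\xi)=\Big(\int_\xi^{\xi+\gamma}J(\phi)\Big)\big(\lambda_\gamma h_\gamma^{-1}-1\big)^{-1}
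\end{equation}
is the unique primitive of $J(\phi)$ that transforms like $\ps\phi$. By Lemma \ref{lm:current}, $R\phi=\chi\psi$ is an endomorphism of the finite dimensional space of Bloch solutions with multipliers $(a,b)$. The mirror of $R$ is $1-R$.

Let $R\phi=E\phi$, and put $\chi=e^{kz+\ve\zb}X$ and $w=1/k$. Then $X$ transforms like $\ps$, and
\begin{align}
(\pb+\ve)X&=(\pb\ps)\eta,\label{eq:s1}\\
(1+w\pa)X&=\ps(1+wD)\eta,\label{eq:s2}\\
X\psi&=E\eta .\label{eq:s3}
\end{align}
Unlike the equation $H\phi=0$, this system remains elliptic at $w=0$.

\subsection{The two ends}

\begin{lm}\label{lm:end}
For small $w$ the system \eqref{eq:s1}--\eqref{eq:s3} has a unique solution $(\eta,X,\ve,E)$ near $(1,\ps,0,1)$ with $\langle\eta\rangle=1$. It is holomorphic in $w$, the function $\phi_+=e^{kz+\ve\zb}\eta$ solves $H\phi_+=0$, and
\begin{equation}\label{eq:exp}
\ve=-\langle e_+\rangle w+O(w^2),\qquad E=1+O(w^2).
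\end{equation}
\end{lm}
\noindent{\it Proof.} We first find a formal solution. The equation $H\phi=0$ reads
\begin{equation}\label{eq:formal}
(\pb+\ve)(1+wD)\eta+w\,e_+\eta=0 .
\end{equation}
Put $\eta=1+\sum_{s\geq1}\eta_sw^s$ and $\ve=\sum_{s\geq1}\ve_sw^s$. At order $s$ the equation prescribes $\pb\eta_s+\ve_s$. This determines $\ve_s$ and a periodic $\eta_s$ with $\langle\eta_s\rangle=0$. In particular $\ve_1=-\langle e_+\rangle$. Every periodic formal solution with the same $\ve$ is a multiple of $\eta$, since its leading coefficient is killed by $\pb$.

Define the series $X$ by \eqref{eq:s2}. Closedness of $J$ says that \eqref{eq:s1} holds after applying the invertible operator $1+w\pa$, so it holds. By Lemma \ref{lm:current} the series $X\psi$ solves \eqref{eq:formal}, which gives \eqref{eq:s3} with $E\in\BC[[w]]$. Finally $X=\ps\eta-w(D\ps)\eta+O(w^2)$ and $(D\ps)\psi=0$, so $E=1+O(w^2)$.

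To prove convergence, write \eqref{eq:s1}--\eqref{eq:s3} and $\langle\eta\rangle=1$ as $\mathcal T(w;\eta,X,\ve,E)=0$. Here $\eta,X$ are in the Sobolev space $W^{1,2}$, and the polynomial map $\mathcal T$ takes values in $L^2\oplus L^2\oplus W^{1,2}\oplus\BC$. Let $\mathcal T'$ be its derivative in $(\eta,X,\ve,E)$ at $(0;1,\ps,0,1)$.

The first component of $\mathcal T'$ controls $\delta X$ in $W^{1,2}$ up to compact terms, and the third then controls $\delta\eta$. So $\mathcal T'$ has closed range. On its kernel, \eqref{eq:s2} gives $\delta X=\ps\delta\eta$, then \eqref{eq:s3} gives $\delta E=0$, and \eqref{eq:s1} gives $\pb\delta\eta+\delta\ve=0$. With $\langle\delta\eta\rangle=0$ this forces $\delta\ve=0$ and $\delta\eta=0$. Hence $\mathcal T'$ has a bounded left inverse $B$.

By the implicit function theorem, $B\mathcal T=0$ has a unique solution near the base point, holomorphic in $w$. Its Taylor series is the unique formal solution of $B\mathcal T=0$, hence the series found above. So $\mathcal T=0$ and \eqref{eq:formal} hold identically in $w$. By \eqref{eq:s1}, \eqref{eq:s3} and elliptic regularity, the solution is holomorphic with values in smooth functions. $\square$

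\medskip
The mirror of the lemma gives a second family $\phi_-$, with parameter $k_-$, on which $R$ has the eigenvalue $E=O(k_-^{-2})$. We write $k_+$ for the parameter of $\phi_+$. The multipliers of $\phi_\pm$ sweep out the two \emph{ends} of $\CC$. In the $(k,\ve)$ plane they are graphs of small slope over the two coordinate axes. So each end is an embedded punctured disc. An end of one type meets an end of the other type in a countable set, with at most one point for each vector of $\Lambda$.

\begin{lm}\label{lm:only}
For $(a,b)$ outside a compact set, every eigenvector of $R$ is proportional to a member of the family $\phi_+$ or of the family $\phi_-$.
\end{lm}
\noindent{\it Proof.} Take a sequence of eigenvectors whose multipliers leave every compact set. It suffices to prove the claim for a subsequence. Using the mirror, we may assume $|E|\geq\frac12$. Choose $(k,\ve)$ modulo $\Lambda$ with $\ve$ bounded. Then $w\to0$. Normalize $\|X\|_{L^2}=1$.

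Equations \eqref{eq:s1} and \eqref{eq:s3} give $(\pb+\ve)X=E^{-1}(X\psi)\pb\ps$. Hence $X$ and $\eta$ are bounded in every Sobolev norm, and we may assume that $X,\eta,\ve,E^{-1}$ converge. In the limit \eqref{eq:s2} becomes $X=\ps\eta$. So $\eta\neq0$, and $E\to1$ by \eqref{eq:s3}. Equation \eqref{eq:s1} becomes $(\pb+\ve)\eta=0$, so the limit $\eta$ is a single Fourier mode. After a shift by a fixed vector of $\Lambda$ and a rescaling, the sequence has $\langle\eta\rangle=1$ and tends to $(1,\ps,0,1)$. Uniqueness in Lemma \ref{lm:end} finishes the proof. $\square$

\begin{thm}\label{thm:fermi}
The normalization of $\CC$ is $\Gamma\setminus\{P_+,P_-\}$, where $\Gamma$ is a compact Riemann surface, $k_\pm^{-1}$ are local coordinates at $P_\pm$, and each component of $\Gamma$ contains $P_+$ or $P_-$. The eigenvalue $E$ is a meromorphic function on $\Gamma$ with
\begin{equation}\label{eq:E}
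E=1+O(k_+^{-2})\ \text{ at }P_+,\qquad E=O(k_-^{-2})\ \text{ at }P_- .
\end{equation}
The eigenvector $\phi(\xi,p)$, normalized by $\phi(0,p)=1$, is meromorphic on $\Gamma\setminus\{P_\pm\}$. Its poles are bounded by a finite divisor independent of $\xi$, and
\begin{equation}\label{eq:asym}
\phi=e^{k_+z}\big(1+O(k_+^{-1})\big)\ \text{ at }P_+,\qquad \phi=e^{k_-\zb}\big(c+O(k_-^{-1})\big)\ \text{ at }P_- .
\end{equation}
\end{thm}
\noindent{\it Proof.} At a distant point of $\CC$ the operator $R$ has an eigenvector. By Lemma \ref{lm:only}, outside a compact set $\CC$ is the union of its two ends. So $\CC$ is a curve, and its normalization is compactified by two points. Each component contains an end, because $\BC^\times\times\BC^\times$ contains no compact curve.

A holomorphic Fredholm family reduces locally to a holomorphic matrix. So, away from a discrete set, the spaces of Bloch solutions are the fibers of a holomorphic vector bundle on $\Gamma\setminus\{P_\pm\}$. By \eqref{eq:R}, $R$ is a meromorphic endomorphism of this bundle. At a distant point lying on only one end, $R$ has a single eigenline, by Lemma \ref{lm:only}. Therefore $\tr R$ divided by the rank is a meromorphic continuation of $E$, and $\ker(R-E)$ has generic rank one on each component. Divide a local holomorphic generator of this kernel by its value at $\xi=0$. The result is $\phi$. Near $P_\pm$ it equals $\phi_\pm(\xi)/\phi_\pm(0)$, so it has no poles there and obeys \eqref{eq:asym}. $\square$

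\begin{rem}
Where $E\neq0,1$, eliminating $\phi$ gives
\[
d\chi=\chi\Big(\frac{(\pa P)P}{E-1}\,dz+\frac{P\,\pb P}{E}\,d\zb\Big).
\]
Up to a gauge transformation and a change of the spectral parameter, this is the linear problem of \cite{ZM}. So each component of $\Gamma$ on which $E$ is not constant parametrizes eigenlines of its monodromy. This relates the two kinds of spectral curves compared in \cite{KN1,KN2}.
\end{rem}

\subsection{The bilinear identity}

The operator $H^\dagger$ has a Bloch solution with multipliers $(a^{-1},b^{-1})$ exactly when $(a,b)\in\CC$. Inversion takes each end to the end of the same type for $H^\dagger$, since ends of different types meet in a countable set. Applying Theorem \ref{thm:fermi} to the dual solution, we get a function $\phi^\sigma(\xi,p)$ on $\Gamma$ with $H^\dagger\phi^\sigma=0$. It has the inverse multipliers, and obeys \eqref{eq:asym} with $-k_\pm$ and $c^{-1}$ in place of $k_\pm$ and $c$. Write $\Res_\infty=\Res_{P_+}+\Res_{P_-}$.

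Consider the spaces of formal series
\[
\CL=\BC((k_+^{-1}))\oplus\BC((k_-^{-1})),\qquad \CL_0=k_+^{-1}\BC[[k_+^{-1}]]\oplus\BC[[k_-^{-1}]].
\]
Let $\CU_\xi,\CU^\sigma_\xi\subset\CL$ be spanned by $\phi$, respectively $\phi^\sigma$, and all its derivatives at $\xi$, with the exponentials removed. Since $Dc=0$, for $j\geq1$ we have
\begin{equation}\label{eq:orders}
D^j\phi\sim\big(k_+^j+\dots,\ O(k_-^{-1})\big),\qquad \pb^j\phi\sim\big(O(k_+^{-1}),\ c\,k_-^j+\dots\big),
\end{equation}
and similarly for $\phi^\sigma$. Hence $\CL=\CU_\xi\oplus\CL_0=\CU_\xi^\sigma\oplus\CL_0$.

\begin{lm}\label{lm:bil}
There is a meromorphic differential $d\Omega$ on $\Gamma$, whose poles at $P_\pm$ are simple with residues $\pm1$, such that $\CU_\xi$ and $\CU_\xi^\sigma$ are each other's annihilators for the pairing $\Res_\infty uv\,d\Omega$. The differential $\phi^*=\phi^\sigma d\Omega$ satisfies
\begin{equation}\label{eq:bil}
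\Res_\infty\phi(\xi)\phi^*(\xi')=0\qquad\text{for all }\xi,\xi' .
\end{equation}
\end{lm}
\noindent{\it Proof.} We first construct $d\Omega$ formally. At $P_+$ take $d\Omega=-(1+O(k_+^{-1}))dk_+/k_+$, and consider the periodic functions $t_j=\Res_{P_+}\phi^\sigma D^j\phi\,d\Omega$. Clearly $t_0=1$. The equation $H^\dagger\phi^\sigma=0$ gives $\pb\phi^\sigma=e^{-k_+z}(e_+k_+^{-1}+\dots)$, so $\pb t_1=e_+-e_+=0$. Together with Lemma \ref{lm:anom}, this shows that the first nonzero $t_m$, $m\geq1$, is constant. Multiplying $d\Omega$ by $1-t_mk_+^{-m}$ removes it and does not affect the earlier ones. So there is a unique formal $d\Omega$ with $t_j=\delta_{j0}$. In the same way there is a unique formal $d\Omega$ at $P_-$ with $\Res_{P_-}\phi^\sigma\pb^j\phi\,d\Omega=-\delta_{j0}$.

By \eqref{eq:orders}, $\phi^\sigma(\xi)$ is now orthogonal to $\CU_\xi$ for all $\xi$. Differentiating in $\xi$ gives $\CU_\xi^\sigma\perp\CU_\xi$. No nonzero $v\in\CL_0$ is orthogonal to $\CU_\xi$. Indeed, if its first component starts with $k_+^{-j}$, it pairs nontrivially with $D^j\phi$. If that component is zero and the second starts with $k_-^{-j}$, it pairs nontrivially with $\pb^j\phi$. Hence $\CU_\xi^\perp=\CU_\xi^\sigma$, and the same holds with the two spaces exchanged.

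Choose a meromorphic differential $\omega$, nonzero on each component, which has poles only at $P_\pm$ and vanishes on the divisor bounding the poles of $\phi$. By the residue theorem, $\omega/d\Omega\in\CU_0^\perp=\CU_0^\sigma$. At $\xi=0$ the exponentials are trivial, so every element of $\CU_0^\sigma$ is a meromorphic function on $\Gamma$. Hence $d\Omega$ is a meromorphic differential.

The left side of \eqref{eq:bil} solves $Hu=0$ in $\xi$, so it is real-analytic. It vanishes to infinite order at $\xi=\xi'$, so it is zero. $\square$

\section{Self-consistency on arbitrary curves}\label{sec:selfc}

The two-point Baker-Akhiezer function is due to \cite{DKN}, and the use of the residues of $E\phi\phi^\sigma d\Omega$ to \cite{K94,KN1}. As usual, singularities of the curve are encoded by linear conditions on its normalization \cite{SW,Taimanov,KLSS}. We do not require $E$ to preserve these conditions. The target space of the sigma model measures its failure to do so.

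\subsection{Spectral data}

For a finite set $Z$ of points of a Riemann surface, let $\mathcal O_Z(M)$ be the space of germs at $Z$ of meromorphic functions of order at least $-M$ at each point. Let $\Res_Z$ be the sum of the residues at $Z$. \emph{Spectral data} consist of:

\smallskip
(i) a compact Riemann surface $\Gamma$ with two points $P_\pm$ and local coordinates $k_\pm^{-1}$, such that each component contains $P_+$ or $P_-$;

(ii) nowhere vanishing holomorphic functions $a,b$ on $\Gamma\setminus\{P_\pm\}$, which up to factors $1+O(k_\pm^{-1})$ equal $e^{k_+},e^{\tau k_+}$ at $P_+$ and $e^{k_-},e^{\bar\tau k_-}$ at $P_-$;

(iii) a finite set $Z\subset\Gamma\setminus\{P_\pm\}$ and a linear space $\CW$, stable under multiplication by $a^{\pm1},b^{\pm1}$, with $\mathcal O_Z(-M)\subset\CW\subset\mathcal O_Z(M)$ for some $M$;

(iv) a meromorphic function $E$ on $\Gamma$ with poles only in $Z$, obeying \eqref{eq:E}.

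\smallskip
Let $\CW^\perp$ be the space of germs of meromorphic differentials at $Z$ that are orthogonal to $\CW$ under $\Res_Z$. A \emph{wave function} at $\xi$ is a holomorphic function $\phi$ on $\Gamma\setminus(Z\cup\{P_\pm\})$, with germ in $\CW$, such that $e^{-k_+z}\phi$ is holomorphic at $P_+$ and $e^{-k_-\zb}\phi$ at $P_-$. A \emph{dual wave function} is a holomorphic differential $\phi^*$ on the same set, with germ in $\CW^\perp$, such that $e^{k_+z}\phi^*$ and $e^{k_-\zb}\phi^*$ have at most simple poles at $P_+$ and $P_-$.

The data are \emph{regular} if for every $\xi\in\BR^2$ each of these two spaces is one dimensional, with a generator whose leading coefficients at $P_+$ and at $P_-$ are both nonzero. This generalizes the usual condition that the theta functions in the formula for $\phi$ have no real zeros.

For regular data we normalize $\phi$ by \eqref{eq:asym}, which now defines $c(\xi)$, and $\phi^*$ by $\Res_{P_+}\phi\phi^*=1$. Both are analytic in $\xi$, because they span the kernels of analytic linear systems of constant rank. Define
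\begin{equation}\label{eq:sol}
\begin{gathered}
T=\CW\big/\{u\in\CW\ |\ Eu\in\CW\},\\
\psi(\xi)=[\phi(\xi)]\in T,\qquad \ps(\xi)[u]=-\Res_Z\,E\,u\,\phi^*(\xi).
\end{gathered}
\end{equation}

\begin{thm}\label{thm:constr}
For regular spectral data, \eqref{eq:sol} is a full solution with $Q=0$ on the finite dimensional space $T$. Its twists $h_{(1,0)}$ and $h_{(0,1)}$ are multiplication by $a$ and by $b$.
\end{thm}
\noindent{\it Proof.} Since $\Res_Z\phi(\xi)\phi^*(\xi')=0$, the residue theorem gives \eqref{eq:bil}. It also gives
\begin{equation}\label{eq:K}
\ps(\xi')\psi(\xi)=\Res_\infty E\,\phi(\xi)\phi^*(\xi').
\end{equation}
In particular $\Res_{P_-}\phi\phi^*=-1$, so the leading coefficient of $\phi^*$ at $P_-$ is $c^{-1}$. Put $A=-\pa\log c$ and $\bar A=0$. Then \eqref{eq:orders} holds, $\pb D\phi$ is a wave function, and $\pb D\phi^*$ is a dual one. They are therefore multiples of $\phi$ and $\phi^*$. Hence $\pb D\psi$ is proportional to $\psi$, and $\pb D\ps$ to $\ps$.

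It remains to check the constraints. By \eqref{eq:K}, $\ps\psi=E(P_+)-E(P_-)=1$. By \eqref{eq:bil}, $\ps D\psi=\Res_\infty(E-1)(D\phi)\phi^*$, while $\ps\pb\psi=\Res_\infty E(\pb\phi)\phi^*$. By \eqref{eq:E} and \eqref{eq:orders} both differentials are holomorphic at $P_\pm$. So both expressions vanish, $(A,0)$ is the gauge field of $(\psi,\ps)$, and \eqref{eq:eom} holds.

By (ii), (iii) and uniqueness, $\phi$ has the Bloch multipliers $(a,b)$ and $\phi^*$ has the inverse ones. This gives the twists. It also shows that $c$ is periodic, so $Q=0$.

For fullness, fix $M'\geq M$. By Riemann-Roch, each class in $\CW/\mathcal O_Z(-M')$ is represented by a meromorphic function with poles only in $Z\cup\{P_\pm\}$. Subtracting a combination of the $D^j\phi(0)$ and $\pb^j\phi(0)$ turns it into a wave function at $\xi=0$. So the germs $\phi(\xi)$, $\xi\in\BR^2$, span $\CW$ modulo germs of any given order. Likewise the $\phi^*(\xi)$ span $\CW^\perp$. Thus the values of $\psi$ span $T$. If all $\ps(\xi)$ kill $[u]$, then $Eu\in(\CW^\perp)^\perp=\CW$, so $[u]=0$. $\square$

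\begin{rem}
Let $\Gamma$ be connected of genus $g$, let $\CW$ allow poles on a generic divisor of degree $g$, and let $E$ have $N$ simple poles elsewhere. Then $T$ consists of the values at the poles of $E$, and \eqref{eq:sol} is the $\CP^{N-1}$ solution of \cite{KN1}. A condition $u(p)=u(p')$ with $E(p)\neq E(p')$ adds one dimension to $T$. This accounts for the additional components in the $O(N)$ construction of \cite{KN1}.
\end{rem}

\subsection{Why the construction is complete}

\begin{thm}\label{thm:compl}
The core of every solution with $Q=0$ is isomorphic to \eqref{eq:sol} for regular spectral data on the compactified normalization $\Gamma$ of its Fermi-curve. Moreover, all components of $\psi$ and $\ps$, including those outside the core, are finite linear combinations of Laurent coefficients of $\phi$ and of $\phi^*$, respectively, at points of $\Gamma\setminus\{P_\pm\}$.
\end{thm}
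\noindent{\it Proof.} Take $\Gamma,k_\pm,a,b,E,\phi,\phi^*$ from Section \ref{sec:fermi}, and $\chi(\xi,p)$ from \eqref{eq:R}. Let $Z$ contain the finitely many poles of $E,\phi,\phi^*,\chi$ away from $P_\pm$, and let $M$ bound their orders. Put
\[
\CW=\{u\in\mathcal O_Z(M)\ |\ \Res_Zu\,\phi^*(\xi')=0\ \text{ for all }\xi'\}.
\]
This space contains $\mathcal O_Z(-M)$. It is stable under $a^{\pm1},b^{\pm1}$ by the Bloch property of $\phi^*$. We have $\phi^*(\xi)\in\CW^\perp$ by definition, and $\phi(\xi)\in\CW$ by \eqref{eq:bil}.

By the residue theorem, any wave function at $\xi$ is orthogonal to $\CU_\xi^\sigma$. By Lemma \ref{lm:bil} its expansion lies in $\CU_\xi$, and by \eqref{eq:orders} it is a multiple of $\phi(\xi)$. The dual wave functions are treated in the same way. So the data are regular.

Now consider the row $\Res_\infty\chi(\xi)\phi^*(\xi')$. Its differential in $\xi$ vanishes, by $d\chi=J(\phi)$ and \eqref{eq:bil}. We may therefore evaluate it at $\xi=\xi'$. Lemma \ref{lm:end} gives $\chi=e^{k_+z}(\ps+O(k_+^{-1}))$ at $P_+$. Its mirror gives $\chi=\ps\phi-\tilde\chi=e^{k_-\zb}O(k_-^{-1})$ at $P_-$. Hence
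\begin{equation}\label{eq:rec}
\ps(\xi')=\Res_\infty\chi(\xi)\phi^*(\xi')=-\Res_Z\chi(0)\phi^*(\xi').
\end{equation}
This formula and its dual prove the second assertion. Multiply the first equality by $\psi(\xi)$ and use $\chi\psi=E\phi$. We find that the kernel $K$ of the given solution is \eqref{eq:K}. So its core and \eqref{eq:sol} are full solutions with the same kernel, and are isomorphic. $\square$

\subsection{The action, and reducible curves}

Let $\alpha=\log a$ and $\beta=\log b$. The residue below is the superpotential of \cite{KN1}.

\begin{thm}\label{thm:action}
Every solution with $Q=0$ has $S=\frac1{\pi\ii}\Res_{P_+}\alpha\,d\beta$. If its Fermi-curve is reducible, $S$ is a nonnegative even integer.
\end{thm}
\noindent{\it Proof.} Near $P_+$ we have $\alpha=k+\ve$ and $\beta=\tau k+\bar\tau\ve$. By \eqref{eq:exp} the residue is $(\tau-\bar\tau)\langle e_+\rangle$, while $S=2\int e_+d\mu$. This proves the formula.

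Suppose that the component $\Gamma_+$ of $P_+$ does not contain $P_-$. Since $\tau\alpha-\beta=(\tau-\bar\tau)\ve$ is regular at $P_+$, we get a holomorphic map
\[
\frac{\tau\alpha-\beta}{2\pi\ii}:\ \Gamma_+\to\BC/(\BZ+\tau\BZ).
\]
Its degree is the intersection number of the integral cohomology classes of $d\alpha/2\pi\ii$ and $d\beta/2\pi\ii$. By the Riemann bilinear relation this number is $\frac1{2\pi\ii}\Res_{P_+}\alpha\,d\beta=S/2$. $\square$

\subsubsection{An example}

Let $\Gamma$ be two spheres with coordinates $k_\pm$, with $a,b$ the exponentials in (ii). Let $\kappa_1,\kappa_2$ be distinct and nonzero. Take $E=0$ on the second sphere and
\[
E=1-\frac{\kappa_1\kappa_2}{(k_+-\kappa_1)(k_+-\kappa_2)}
\]
on the first. Let $\CW$ consist of the holomorphic germs with equal values at $k_+=0$ and $k_-=0$. Then \eqref{eq:sol} gives
\[
\psi=(e^{\kappa_1z},e^{\kappa_2z})^t,\qquad \ps=\frac{(\kappa_2e^{-\kappa_1z},\,-\kappa_1e^{-\kappa_2z})}{\kappa_2-\kappa_1}.
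\]
Here $T_{zz}=D\ps D\psi=\kappa_1\kappa_2$ and $T_{\zb\zb}=\Db\ps\Db\psi=0$. For $\kappa_2=-\kappa_1$ this is an $O(2)$ solution. So reducible curves give more than the conformal maps constructed in \cite{KN2}.

\subsection{The $O(N)$ model}

The following is a version of the Novikov-Veselov conditions \cite{NV} for arbitrary singularities. Call spectral data \emph{symmetric} if they are equipped with a holomorphic involution $\sigma$ and a $\sigma$-invariant meromorphic differential $d\Omega$ with these properties. The involution fixes $P_\pm$ and preserves $Z$. The differential has simple poles with residues $\pm1$ at $P_\pm$, and its other poles and zeros lie in $Z$. Finally,
\begin{equation}\label{eq:sym}
\sigma^*k_\pm=-k_\pm,\qquad \sigma^*E=E,\qquad \CW^\perp=(\sigma^*\CW)\,d\Omega .
\end{equation}

\begin{thm}\label{thm:on}
The full solutions of the twisted $O(n)$ model are exactly the solutions \eqref{eq:sol} with symmetric regular data and $\dim T=n$. The core of any $O(N)$ solution is of this form.
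\end{thm}
\noindent{\it Proof.} For symmetric data, uniqueness gives $\phi^*=(\sigma^*\phi)\,d\Omega$. The residue at $P_-$ gives $c^2=1$, so $A=0$. The kernel \eqref{eq:K} is symmetric in $\xi,\xi'$, since residues are invariant under $\sigma$. By fullness, $\ps=\psi^tG$ for an invertible symmetric matrix $G$, which the twists preserve. This is an $O(n)$ solution.

Conversely, take an $O(N)$ solution. Then $U_0=U^\perp$, so the core inherits a nondegenerate symmetric form. The solution is its own dual. So inversion of the multipliers lifts to an involution $\sigma$ of $\Gamma$ which fixes $P_\pm$, with $\sigma^*k_\pm=-k_\pm$ and $\phi^\sigma=\sigma^*\phi$. By the Leibniz rule, $\sigma^*d\Omega$ satisfies the conditions that determined $d\Omega$ in the proof of Lemma \ref{lm:bil}. Hence $\sigma^*d\Omega=d\Omega$.

Symmetry of $K$ now gives $\Res_\infty(E-\sigma^*E)\phi(\xi)\phi^*(\xi')=0$. Apply $\pa^j$ and $\pb^j$ in $\xi$ and set $\xi=\xi'$. By \eqref{eq:orders}, the expansions of $E-\sigma^*E$ at $P_\pm$ vanish, so $\sigma^*E=E$. In Theorem \ref{thm:compl} choose $Z$ to be $\sigma$-invariant and to contain the zeros and poles of $d\Omega$ away from $P_\pm$. The last condition in \eqref{eq:sym} then holds, because both sides are spanned by the germs $\phi^*(\xi)$ modulo germs of high order. $\square$

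\section{Conclusions and open problems}\label{sec:conc}

Every complex critical point of the $\CP^{N-1}$ or $O(N)$ model on a torus is described by algebraic curves: a twisted pair $(f,\tilde f)$ if $Q\neq0$, and spectral data if $Q=0$. A critical value can fail to be real and quantized only if $Q=0$ and the Fermi-curve is irreducible. In the sectors with $Q\neq0$ all critical values lie in the discrete set \eqref{eq:values}, which does not depend on the metric or on the twists.

Several questions are not settled here. We have not determined which values \eqref{eq:values} with $j\geq1$ occur for a given complex twist; this depends on the real zeros of $\Delta_m\Delta_{m+1}$. At zero charge, the existence of the functions $a,b$ is the transcendental periodicity condition of \cite{KN1}, and we have not solved it. Finally, the classification lists the critical points but does not give the multiplicities $n_{\bf a}$ of their thimbles.

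\end{document}
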